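\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amscd,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\TR}{{\rm TR}^2}
\newcommand{\THH}{{\rm THH}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\End}{{\rm End}}
\newcommand{\Cone}{{\rm Cone}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\title{Parity of birational permutations\\ over quadratic extensions in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
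Let $q\ge 4$ be a power of $2$. We prove that a Cremona transformation of ${\mathbf P}^n$ defined over ${\mathbb F}_q$ and biregular at all ${\mathbb F}_{q^2}$-points permutes these points evenly. The dimension is arbitrary, and resolution of singularities is not assumed. The proof refines the trace formula for Witt vector cohomology to an isomorphism in a Picard groupoid, and shows that this isomorphism is a birational invariant.
\end{abstract}

Let $K$ be a finite field. A birational self-map of ${\mathbf P}^n_K$ that is a local isomorphism at every rational point induces a permutation of ${\mathbf P}^n(K)$. Cantat \cite{Ca} showed that, for $n\ge 2$ and $K$ of odd order, every permutation arises in this way. If the order of $K$ is a power of $2$ and at least $4$, the {\it parity problem} asks whether only even permutations occur. The corresponding question for polynomial automorphisms goes back to Maubach \cite{Ma}.

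In this paper we answer the question in every dimension for the maps that descend to a subfield of index two. Let $k$ be a field with $q=2^m\ge 4$ elements and $k_2$ be its quadratic extension. Let $X$ be a smooth projective variety over $k$, and $f$ be a birational self-map of $X$ over $k$ that is a local isomorphism at every point of $X(k_2)$. We prove in Theorem \ref{thmmain} that
\begin{equation}
{\rm sgn}\,(f:X(k_2))=+1
\label{eqmain}
\end{equation}
whenever the eigenvalues of $f$ on $H^*(X,W\cO_X)\otimes\Q$ are roots of unity of odd order. This condition is automatic if $X$ is rationally chain connected, and in particular if $X={\mathbf P}^n$ (Corollary \ref{corPn}).

The result falls short of the whole parity problem. It says nothing about a map over $K$ that is not defined over a subfield of index two, nor about $K={\mathbb F}_4$. In the generality of Theorem \ref{thmmain} the passage to $k_2$ is necessary: the statement is false with $X(k)$ in place of $X(k_2)$ (Remark \ref{rmkell}).

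For $n=2$, the parity problem was studied by Asgarli, Lai, Nakahara and Zimmermann \cite{ALNZ} and solved by Genevois, Lonjou and Urech \cite{GLU}. Both papers rest on factorizations of birational maps of surfaces. In high dimension and characteristic $2$, no such factorization is known, and it is not even known that the graph of $f$ has a smooth model. We know of no earlier proof of (\ref{eqmain}) for ${\mathbf P}^n$ that is valid for all $n$.

Our method is a trace formula. Berthelot, Bloch and Esnault \cite{BBE} proved that Witt vector cohomology computes the number of rational points modulo $q$. We replace numbers by objects of a Picard groupoid. To a suitable complex $M$ with operators $F$ and $V$ we attach an object $\tau(M)$, functorial for isogenies. If $S\subset X$ is the reduced scheme of points of degree at most $2$, we construct an isomorphism
\begin{equation}
\lambda_X:\tau(R\Gamma(X,W\cO_X))\longrightarrow \tau(W(\cO_S)).
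\label{eqtrace}
\end{equation}
An automorphism of $S$ that acts trivially on the right hand side is even on $S(k_2)=X(k_2)$ (Proposition \ref{prsign}). Hence (\ref{eqmain}) follows once (\ref{eqtrace}) is shown to commute with $f$ (Theorem \ref{thmbir}). Since $\tau$ is functorial for isogenies, we may use for this purpose a finite quotient of an alteration of the graph in place of a resolution. The only geometric inputs are theorems of de Jong \cite{dJ} and of Chatzistamatiou and R\"ulling \cite{CR}.

The parity on points of period dividing $2$ is the first sign-gyration invariant of Boyle and Krieger \cite{BK}. For shifts of finite type, Kim, Roush and Wagoner \cite{KRW} showed that it depends only on the action on the dimension group. Theorem \ref{thmmain} is an analogue for the Frobenius. The idea of attaching a $K$-theory class to an automorphism commuting with the Frobenius appears in \cite{CWZ}. Embedding $X$ in a projective space and localizing there follows Fulton's proof of the fixed point formula modulo $p$ \cite{Fu}. The use of the cofiber of a transfer map to discard torsion modules is taken from Hesselholt and Madsen \cite{HM}.

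Section 1 introduces the traces and relates them to signs. Section 2 defines $\tau(M)$ and proves its invariance under isogeny. Section 3 constructs (\ref{eqtrace}). Section 4 proves its birational invariance and deduces (\ref{eqmain}).

\tableofcontents

\bigskip
\noindent{\Large\bf Notation}
\medskip

Throughout, $k$ is a field with $q=2^m$ elements, $m\ge 2$. A variety is an integral separated $k$-scheme of finite type. We put
$$W=W(k),\qquad A=W/4W,\qquad B=k\otimes^L_WA .$$
Thus $q=0$ in $A$, and $B$ is an animated $A$-algebra whose underlying complex is $[A\overset{2}\to A]$.

For a $k$-algebra $R$, the letters $F$ and $V$ denote the {\it $m$-th powers} of the Frobenius and of the Verschiebung of $W(R)$. They are $W$-linear and satisfy $FV=VF=q$ and $xV(y)=V(F(x)y)$. For an ideal $J\subset R$, we write $W(J)$ for the ideal of vectors with all coordinates in $J$. We have $W(J)/VW(J)=W_m(J)$.

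Derived categories are regarded as stable $\infty$-categories, and $K$ denotes connective $K$-theory. We bound the cardinality of quasi-coherent sheaves so that all categories are small.

\section{Traces of semi-linear endomorphisms}

We recall the trace with values in $\TR$ in \S1.1 and localize it at the points of degree at most $2$ in \S1.2. In \S1.3, we show that it detects the sign of a permutation.

\subsection{The trace of order two}

A {\it pair} $(\cC,T)$ is a stable $\infty$-category with an exact endofunctor. A morphism $(\cC,T)\to(\cC',T')$ is an exact functor $G$ with a natural transformation $GT\to T'G$. Let $\End(\cC,T)$ be the stable $\infty$-category of objects $M$ equipped with a map $\psi:M\to TM$.

We use the following standard facts. See \cite{LM}, \cite{CLMPZ} and \cite{KMN} for the first two, and \cite{HSS} for the third.

\medskip
(T1) There is a spectrum $\TR(\cC,T)$, functorial in the pair, and a natural cofiber sequence
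\begin{equation}
\THH(\cC,T^2)_{hC_2}\longrightarrow\TR(\cC,T)\longrightarrow\THH(\cC,T).
\label{eqnorm}
\end{equation}

(T2) There is a natural map of spectra ${\rm tr}:K(\End(\cC,T))\to\TR(\cC,T)$ lifting the usual trace with values in $\THH(\cC,T)$.

(T3) The functor $\THH$ sends localization sequences compatible with $T$ to cofiber sequences. If $\cC=\Perf(R)$ and $T$ is given by a bimodule $N$, then $\THH(\cC,T)=\THH(R,N)$.
\medskip

We write $\TR(R)=\TR(\Perf(R),{\rm id})$. This is the usual spectrum $\THH(R)^{C_2}$.

By (\ref{eqnorm}), we have $\TR(\cC,0)=0$. An object $(M,0)$ with zero endomorphism comes from the pair $(\cC,0)$. Hence its trace has a trivialization, natural in $M$ and in the pair.

\subsection{Localization}

In the rest of the paper, $P$ denotes a finite product of projective spaces over $W$. The empty product ${\rm Spec}\,W$ is allowed. A {\it projection} $p:P\to P'$ means the projection to a product of some of the factors.

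Let $\Phi:P\to P$ be the $W$-morphism raising the homogeneous coordinates to the $q$-th power. It is finite and flat, and $d\Phi\equiv 0 \bmod 2$. It induces the identity on the underlying space of $P_k$. Let $\Sigma=\Sigma_P$ be the fixed scheme of $\Phi^2$. It is finite and \'etale over $W$, and $\Sigma_k$ consists of the points of degree at most $2$.

We call an open subscheme $U\subset P_k$ {\it admissible} if it contains $\Sigma_k$. For $R=A$ or $B$, let $U_R$ be the corresponding open part of $P\otimes_WR$. If $Y$ is $U_R$, or $p^{-1}(\Sigma_{P'})_R$ for a projection $p$, then $\Phi$ induces a finite flat endomorphism of $Y$. We write $\End(Y)$ and $\TR(Y)$ for the constructions of \S1.1 applied to $(\Perf(Y),\Phi_*)$. Derived restrictions and proper direct images define morphisms of pairs.

\begin{lm}\label{lmloc}
Let $R$ be $A$ or $B$. Let $Y$ be either $U_R$ for an admissible $U$, or $p^{-1}(\Sigma_{P'})_R$ for a projection $p$. Then the restriction $\TR(Y)\to\TR(\Sigma_R)$ is an equivalence.
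\end{lm}

\pf
By (\ref{eqnorm}), it suffices to prove the same for $\THH(-,\Phi_*^d)$ with $d=1,2$. Every open subset of $Y$ is stable under $\Phi$. Hence, by (T3) and Mayer--Vietoris, we may replace $Y$ by an affine open ${\rm Spec}\,C$ and $\Sigma_R$ by its intersection ${\rm Spec}\,C'$ with this open.

The map $\THH(C,\Phi^d_*C)\to\THH(C',\Phi^d_*C')$ is a map of connective $\THH(R)$-modules. It is therefore enough to check that it becomes an equivalence after base change along $\THH(R)\to R$. The source then becomes the ring of functions on the derived intersection, over $R$, of the diagonal and the graph of $\Phi^d$. Since $1-d\Phi^d$ is invertible, the intersection is transversal, and we obtain the ring of the fixed scheme of $\Phi^d$. The same holds for the \'etale $R$-algebra $C'$. The two fixed schemes agree, because the fixed scheme of $\Phi^d$ is contained in $\Sigma$.
\qed

Since $B$ is perfect over $A$, restriction of scalars defines a transfer map $\TR(U_B)\to\TR(U_A)$.

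\begin{df}\label{dftau}
1. For an admissible $U\subset P_k$, let $\bT(U)$ be the cofiber of the transfer $\TR(U_B)\to\TR(U_A)$. We put $\bT=\bT({\rm Spec}\,k)$. Let ${\cal P}$ be the fundamental groupoid of $\Omega^\infty\bT$. It is a Picard groupoid, written additively.

2. For $(M,\psi)\in\End(U_A)$, we define $\tau(M,\psi)\in{\cal P}$ to be its image under
\begin{equation}
K(\End(U_A))\overset{\rm tr}\longrightarrow\bT(U)\overset{\simeq}\longleftarrow\bT(P_k)\overset{R\Gamma}\longrightarrow\bT .
\label{eqint}
\end{equation}
The middle arrow is an equivalence by Lemma \ref{lmloc}.
\end{df}

An isomorphism in $\End(U_A)$ induces an isomorphism in ${\cal P}$. A cofiber sequence $M'\to M\to M''$ induces $\tau(M)\simeq\tau(M')+\tau(M'')$. By construction, (\ref{eqint}) is compatible with shrinking $U$. It is also compatible with $Rp_*$ when $U=p^{-1}(U')$ for a projection $p$ and an admissible $U'$.

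The next lemma will dispose of the local terms.

\begin{lm}\label{lmnu}
Let $(M,\psi)\in\End(U_A)$. Suppose given maps $M''\overset b\to M'\overset a\to M$ in $\Perf(U_A)$ and a factorization of $\psi$ through $\Phi_*(ab):\Phi_*M''\to\Phi_*M$.

1. If the derived restrictions of $a$ and $b$ to $\Sigma_A$ are null-homotopic, these data determine an isomorphism $\nu:\tau(M,\psi)\to 0$. It is compatible with isomorphisms of the data and with shrinking $U$.

2. Let $p:P\to P'$ be a projection, and let $U=p^{-1}(U')$ with $U'$ admissible. Assume that the derived restrictions of $a$ and $b$ to $p^{-1}(\Sigma_{P'})_A$ are null-homotopic. Then 1 applies both to the given data and to their direct image. The two isomorphisms $\nu$ agree under $\tau(M,\psi)=\tau(Rp_*(M,\psi))$.
\end{lm}

\pf
1. Choose null-homotopies $h_a$ and $h_b$ on $\Sigma_A$. The null-homotopies $h_a\circ b$ and $a\circ h_b$ of $ab$ are homotopic. The first does not involve $h_b$ and the second does not involve $h_a$, so their common class is independent of the choices. It identifies the restriction of $(M,\psi)$ to $\Sigma_A$ with an object with zero endomorphism. This trivializes the trace in $\TR(\Sigma_A)$, and hence in $\TR(U_A)$ by Lemma \ref{lmloc}.

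2. Put $Z=p^{-1}(\Sigma_{P'})_A$. By flat base change, we have a commutative diagram
$$\begin{CD}
\TR(U_A)@>>>\TR(Z)@>>>\TR(\Sigma_{P,A})\\
@V{Rp_*}VV@VV{Rp_*}V@.\\
\TR(U'_A)@>>>\TR(\Sigma_{P',A})@.
\end{CD}$$
whose horizontal arrows are equivalences. The construction in 1 can be made on $Z$, and trivializes the trace in $\TR(Z)$. By the independence of choices, the restriction of this trivialization to $\Sigma_{P,A}$ and its direct image on $\Sigma_{P',A}$ are those defining the two isomorphisms $\nu$.
\qed

\subsection{The sign of a permutation}

The automorphism group of every object of ${\cal P}$ is $\pi_1\bT$.

\begin{lm}\label{lmpi1}
1. The first map of {\rm (\ref{eqnorm})} induces an isomorphism
$$A/2A=H_1(C_2,A)\to\pi_1\TR(A).$$

2. The transfer $\pi_1\TR(B)\to\pi_1\TR(A)$ is zero. Hence $\pi_1\TR(A)\to\pi_1\bT$ is injective.
\end{lm}

\pf
1. We have $\pi_1\THH(A)=\Omega^1_{A/\Z}=0$. Hence $\pi_1(\THH(A)_{hC_2})=H_1(C_2,A)$, and we have an exact sequence
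$$\pi_2\THH(A)\overset\partial\longrightarrow H_1(C_2,A)\longrightarrow\pi_1\TR(A)\longrightarrow0 .$$
Compare it with the same sequence for $k$. The map $A\to k$ induces an isomorphism on the middle terms. In degrees at most $2$, $\THH$ agrees with derived Hochschild homology over $\Z$. So the map on the first terms is $4W/16W\to 2W/4W$, which is zero. Thus $\partial=0$ for $A$.

2. Let $E=[A\overset2\to A]$ be the underlying complex of $B$. The transfer $\pi_0\THH(B)\to\pi_0\THH(A)$ is zero, since a scalar has trace $0$ on $E$. Hence the transfer vanishes on the image of $\pi_1(\THH(B)_{hC_2})$.

Since $\Omega^1_{k/\Z}=0$, the map $\pi_1B\to\pi_1\THH(B)$ is surjective. So, modulo that image, $\pi_1\TR(B)$ is generated by the traces of loops of endomorphisms of $B$ based at $0$. It remains to show that every loop of $A$-linear endomorphisms of $E$ based at $0$ has trace zero in $\pi_1\TR(A)$.

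An element $b\in A$, viewed as a map of degree $-1$ on $E$, is a homotopy from $0$ to $2b$. For each $c\in A$, the cofiber sequence $(A,c)\overset2\to(A,c)\to(E,c)$ trivializes ${\rm tr}(E,c)$. The isomorphism $(E,0)\simeq(E,2b)$ given by $b$, together with these trivializations, defines an element $\ell(b)\in\pi_1\TR(A)$. The loops based at $0$ are given by the elements $b$ with $2b=0$, and the trace of such a loop is $\ell(b)$.

Multiplication of endomorphisms by $2$ is an endomorphism of the pair $(\Perf(A),{\rm id})$, and it sends $\ell(b')$ to $\ell(2b')$. It acts on $\pi_0\THH(\Perf(A),{\rm id}^2)=A$ by $4=0$. By 1, it acts by zero on $\pi_1\TR(A)$. Thus $\ell(2b')=0$ for all $b'$. Every $b\in A$ with $2b=0$ is of the form $2b'$, and the assertion follows.
\qed

\begin{pr}\label{prsign}
Let $S$ be a finite \'etale $k$-scheme whose points have degree at most $2$, and let $\sigma$ be a $k$-automorphism of $S$. If $\sigma$ acts trivially on $\tau(W(\cO_S)/4,F)$, then it is an even permutation of $S(k_2)$.
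\end{pr}

\pf
By Lemma \ref{lmpi1}.2, the class of $\sigma$ in $\pi_1\TR(A)$ is zero. So is its image in $\pi_1\TR(A')$, where $A'=W(k_2)/4$. Over $A'$, the object and the automorphism are obtained by base change from the permutation module $(\Z^{S(k_2)},\varphi)$, where $\varphi$ is the Frobenius involution. We compute the class of $\sigma$ in $\pi_1\TR(\Z)$.

We have $\pi_1\TR(\Z)=H_1(C_2,\Z)=\Z/2$, and the Hopf element $\eta$ is the generator \cite{Co}, \cite{He}. Indeed, let ${\sf F},{\sf V},d$ be the operators of the Witt complex $\pi_*{\rm TR}^\bullet(\Z;2)$. The generator is $d{\sf V}(1)$. The identities ${\sf F}d{\sf V}=d+\eta$ and $[-1]={\sf V}(1)-1$ give $\eta={\sf F}d[-1]=[-1]\,d[-1]=[-1]\,d{\sf V}(1)$, and $[-1]$ is a unit. By Lemma \ref{lmpi1}.1 for $k_2$, the image of $\eta$ in $\pi_1\TR(A')$ is not zero.

Let $s$ be the exchange of coordinates of $\Z^2$, and put $u={\rm tr}(\Z^2,s)\in\pi_0\TR(\Z)$. Since $s$ has trace $0$, the class $u$ comes from $\pi_0(\THH(\Z)_{hC_2})$, and hence from $\pi_0\THH(\Z)$. As $\pi_1\THH(\Z)=0$, we obtain $\eta u=0$. The exact sequence
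\begin{equation}
0\to(\Z,1)\to(\Z^2,s)\to(\Z,-1)\to0
\label{eqs}
\end{equation}
gives ${\rm tr}(\Z,-1)=u-1$.

For any object $N$, the exchange of the factors of $N\oplus N$ and the automorphism $-1$ of $N$ both have class $\eta\cdot[N]$ in $K_1$. The centralizer of $\varphi$ is generated by three kinds of permutations.
\begin{itemize}
\item A transposition of two fixed points of $\varphi$. It is odd and has class $\eta$.
\item An involution exchanging two orbits of length $2$. It is even and has class $\eta u=0$.
\item The transposition of the two points of an orbit. It is odd. It acts on the outer terms of (\ref{eqs}) by $1$ and $-1$, so it has class $\eta(u-1)=\eta$.
\end{itemize}
Hence the class of $\sigma$ is $0$ or $\eta$ according as $\sigma$ is even or odd.
\qed

\section{Dieudonn\'e complexes}

The sheaf $W\cO_X$ is not coherent. Modulo $4$, however, its Frobenius factors through the cone of $V$, which is coherent. We use this in \S2.1 to define the trace. In \S2.2, we show that the trace depends only on the isogeny class.

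\subsection{Reduction modulo 4}

\begin{df}\label{dfD}
1. A Dieudonn\'e sheaf on $P$ is a quasi-coherent $\cO_P$-module $M$ with $\cO_P$-linear maps $F:M\to\Phi_*M$ and $V:\Phi_*M\to M$ such that $FV=q$ and $VF=q$.

2. Let $U\subset P_k$ be admissible. Let $\cD(U)$ be the full subcategory of the bounded derived category of Dieudonn\'e sheaves on $P$ consisting of the complexes for which the cohomology sheaves of $\Cone(V)$ are coherent on $U$. For $P={\rm Spec}\,W$, we write $\cD$.

3. A morphism in $\cD(U)$ is a $V$-equivalence if it induces a quasi-isomorphism of the complexes $\Cone(V)$ on $U$.
\end{df}

Dieudonn\'e sheaves form an abelian category, since $\Phi_*$ is exact. For a complex $M$, we have exact sequences
\begin{equation}
0\to{\rm Coker}(V|{\cal H}^iM)\to{\cal H}^i\Cone(V)\to{\rm Ker}(V|{\cal H}^{i+1}M)\to0
\label{eqV}
\end{equation}
of quasi-coherent sheaves. The outer terms are killed by $q$. Hence all terms live on an infinitesimal neighborhood of $P_k$, and it makes sense to restrict them to $U$.

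By (\ref{eqV}), a complex belongs to $\cD(U)$ if and only if its cohomology sheaves do. Thus $\cD(U)$ has a bounded $t$-structure. In particular, the Dieudonn\'e sheaves in $\cD(U)$ are stable under kernels, cokernels and images.

Let $M\in\cD(U)$ and put $\overline M=M\otimes^L_WA$. Since $q=0$ in $A$, the composition $FV:\Phi_*\overline M\to\Phi_*\overline M$ has a canonical null-homotopy. Hence $F$ factors through $C=\Cone(V:\Phi_*\overline M\to\overline M)$, and we obtain a map
$$\psi:C\longrightarrow\Phi_*\overline M\longrightarrow\Phi_*C .$$
Since $P$ is regular, $C$ is perfect on $U_A$. We have thus defined an exact functor
\begin{equation}
\kappa:\cD(U)\to\End(U_A),\qquad M\mapsto(C,\psi)|_{U_A}.
\label{eqkappa}
\end{equation}
We put $\tau(M)=\tau(\kappa(M))$. A $V$-equivalence induces an isomorphism on $\kappa$, and hence on $\tau$.

If the terms of $M$ have no $2$-torsion, then $C$ is the total complex of $[\Phi_*M/4\overset V\to M/4]$. In this case $\psi$ is $0$ on the first term and $F$ on the second.

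Let $p:P\to P'$ be a projection. The \v Cech complex of the standard affine covering of the omitted factors defines $Rp_*:\cD(p^{-1}U')\to\cD(U')$. It commutes with $\kappa$. Hence we have identifications
\begin{equation}
\tau(M)=\tau(Rp_*M).
\label{eqpush}
\end{equation}
Similarly, if $U_1\subset U$ are admissible, $\tau$ is compatible with the inclusion $\cD(U)\subset\cD(U_1)$.

\subsection{Isogenies}

Let $\cD(U)_{\rm tor}\subset\cD(U)$ consist of the complexes whose cohomology sheaves are killed by a power of $2$. A morphism is an {\it isogeny} if its cone belongs to $\cD(U)_{\rm tor}$. The Verdier quotient $\cD(U)_\Q=\cD(U)/\cD(U)_{\rm tor}$ is obtained by inverting $2$ on morphisms.

\begin{pr}\label{prisog}
The map ${\rm tr}\circ\kappa:K(\cD(U))\to\bT(U)$ has a canonical factorization through $K(\cD(U)_\Q)$. It is compatible with shrinking $U$ and with direct images by projections.
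\end{pr}

\pf
Define $\cD_k(U)$ in the same way as $\cD(U)$, starting from the abelian category of Dieudonn\'e sheaves killed by $2$. The categories $\cD_k(U)$ and $\cD(U)_{\rm tor}$ have bounded $t$-structures. An object $M$ in the heart of the second has a finite filtration by the subobjects $2^iM$, with graded pieces in the heart of the first. By the theorem of the heart \cite{Ba} and d\'evissage \cite{Qu}, the map
\begin{equation}
K(\cD_k(U))\to K(\cD(U)_{\rm tor})
\label{eqdev}
\end{equation}
is an equivalence.

For $M\in\cD_k(U)$, we have $\overline M=M\otimes_kB$. The null-homotopy of $q$ coming from $A$ is $B$-linear. Moreover $\Cone(V)$ is perfect on the smooth $k$-scheme $U$. Hence the construction of $\kappa$ can be made over $B$, and we obtain a commutative diagram
$$\begin{CD}
K(\cD_k(U))@>>>K(\End(U_B))@>{\rm tr}>>\TR(U_B)\\
@VVV@VVV@VVV\\
K(\cD(U))@>\kappa>>K(\End(U_A))@>{\rm tr}>>\TR(U_A).
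\end{CD}$$
It is natural for shrinking $U$ and for direct images. By (\ref{eqdev}) and the localization theorem, the cofiber of the left column is $K(\cD(U)_\Q)$. The cofiber of the right column is $\bT(U)$.
\qed

Thus every $N\in\cD(U)_{\rm tor}$ has a trivialization $\theta_N:\tau(N)\to0$, additive in cofiber sequences. An isogeny $M\to M'$ with cone $N$ induces an isomorphism $\tau(M)\to\tau(M')$ by means of $\theta_N$. These isomorphisms are compatible with composition. We check that they are also compatible with those induced by $V$-equivalences.

\begin{lm}\label{lmsquare}
Let
$$\begin{CD}
M_1@>>>M_2\\
@VVV@VVV\\
M_1'@>>>M_2'
\end{CD}$$
be a commutative square in $\cD(U)$. Assume that the horizontal arrows are $V$-equivalences and the vertical arrows are isogenies. Then the induced square in ${\cal P}$ is commutative.
\end{lm}

\pf
Let ${\cal N}\subset\cD(U)_{\rm tor}$ consist of the complexes for which $\Cone(V)$ is acyclic on $U$. For $N\in{\cal N}$, we have two trivializations of $\tau(N)$, namely $\theta_N$ and the one given by $\kappa(N)=0$. The total cone of the square belongs to ${\cal N}$. By additivity, it suffices to show that the two trivializations agree.

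Their difference is a homomorphism $K_0({\cal N})\to\pi_1\bT$. By (\ref{eqV}), the cohomology sheaves $H$ of an object of ${\cal N}$ belong to ${\cal N}$. Since $V:\Phi_*H\to H$ is bijective on $U$, the same holds for the sheaves $2^iH/2^{i+1}H$. Hence we may assume that $N$ is a sheaf killed by $2$. Then $\theta_N$ is defined by the lift of $\kappa(N)$ to $\End(U_B)$ in the proof of Proposition \ref{prisog}. This lift is itself zero, so the two trivializations agree.
\qed

\section{A trace formula for Witt vector cohomology}

In \S3.1, we represent Witt vector cohomology by Dieudonn\'e complexes. In \S3.2, we trivialize the contribution of a high power of the ideal of $S$ and define (\ref{eqtrace}).

\subsection{\v Cech complexes}

Let $T$ be a separated $k$-scheme of finite type with a morphism $T\to P_k$. Let ${\rm Spec}\,R\subset T$ be an affine open mapping into a standard affine open of $P_k$. The Teichm\"uller lifts of the coordinates define an affine $W$-morphism
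$$h_R:{\rm Spec}\,W(R)\to P .$$
It does not depend on the choice of the standard open, and it intertwines $F$ and $\Phi$. Hence, for an ideal $J\subset R$, the direct image $h_{R*}W(J)$ is a Dieudonn\'e sheaf. Modulo $V$, the maps $h_R$ glue to a morphism $h:W_m(T)\to P$. It is proper, resp.\ finite, over any open set over which $T\to P_k$ is so.

Suppose given finitely many finite open coverings of $T$. Assume that every intersection involving at least one member of each covering is an affine open as above. For a coherent ideal $J\subset\cO_T$, let $C(T,J)$ be the total complex of the multiple alternating \v Cech complex with terms $h_{R*}W(J(R))$. We put $C(T)=C(T,\cO_T)$. These are bounded complexes of Dieudonn\'e sheaves with the following properties.

\medskip
(C1) The complex $\Cone(V)$ for $C(T,J)$ is $Rh_*W_m(J)$. In particular, $C(T,J)\in\cD(U)$ if $T$ is proper over $U$.

(C2) The terms are direct images from affine schemes, so $Rp_*$ is computed termwise. The complex of global sections is $R\Gamma(T,W(J))$, because $W(J)$ has no higher cohomology on affine schemes.

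(C3) If $T_J$ is the closed subscheme defined by $J$, with the induced coverings, the sequence $0\to C(T,J)\to C(T)\to C(T_J)\to0$ is exact.

(C4) A morphism $T'\to T$ induces a pull-back morphism of complexes, provided that the coverings of $T'$ include the inverse images of those of $T$.

\subsection{The local terms}

Let $U\subset P_k$ be admissible and $T\subset U$ be a reduced closed subscheme. For a coherent ideal $J\subset\cO_T$, we write $\kappa(J)=\kappa(C(T,J))$. Its underlying complex is $h_*W_m(J)\otimes^L_WA$.

\begin{lm}\label{lmfac}
The endomorphism of $\kappa(J)$ has a factorization
$$\kappa(J)\to\Phi_*\kappa(J^2)\to\Phi_*\kappa(J).$$
It is compatible with pull-back morphisms and with direct images by projections.
\end{lm}

\pf
We work on a term of the \v Cech complex, so that $J$ is an ideal of a reduced ring $R$. Put
$$W'(J)=\{(x_r)_{r\ge0}\in W(J)\mid x_r\in J^2\text{ for }r\ge m\}.$$
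On $W(J/J^2)$, the addition and the action of $W(R)$ are coordinatewise. Hence $W'(J)$ is an ideal of $W(R)$. It contains $W(J^2)$, and $W'(J)/VW(J^2)=W_m(J)$. All these ideals are $2$-torsion free, since $R$ is reduced. Therefore the natural map
$$[\Phi_*W(J^2)/4\overset V\to W'(J)/4]\longrightarrow[\Phi_*W(J)/4\overset V\to W(J)/4]$$
is a quasi-isomorphism.

We have $FW'(J)\subset W(J^2)$, and $FV=q$ vanishes on $W(J^2)/4$. Hence $F$ defines a map from the first complex to $\Phi_*W(J^2)/4$, and so to $\Phi_*\kappa(J^2)$. This gives the factorization. The construction is functorial in $(R,J)$.
\qed

\begin{lm}\label{lmAR}
Let $p:P\to P'$ be a projection and put $Z=p^{-1}(\Sigma_{P'})$. Assume $Z_k\subset U$. Let $I\subset\cO_T$ be an ideal whose zero set contains $T\cap Z$. Then there exists an integer $c\ge1$ such that, for all $j\ge c$, the derived restriction of $\kappa(I^{j+c})\to\kappa(I^j)$ to $Z_A$ is null-homotopic as a map of complexes.
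\end{lm}

\pf
Put $G_j=h_*W_m(I^j)$. It suffices to prove the assertion for the complexes $G_j\otimes^L_{\cO_P}\cO_Z$. They lie in a range of degrees independent of $j$. In a fixed range, a sufficiently long composition of maps that vanish on cohomology sheaves is null-homotopic. So it is enough to find $c$ such that, for $j\ge c$, the map $G_{j+c}\to G_j$ induces zero on all sheaves ${\cal T}or_s^{\cO_P}(-,\cO_Z)$.

The Verschiebung filtration of $G_j$ has $m$ graded pieces. The $r$-th piece is $I^j$, on which $\cO_P$ acts through $\cO_P\to\cO_T$ followed by the $2^r$-th power map. Multiplying $c$ by $m$, we are reduced to the same assertion for one of these pieces.

For this module structure, put $H_j={\cal T}or_s^{\cO_P}(I^j,\cO_Z)$. Locally, $\cO_Z$ has a finite free resolution. Hence $\bigoplus_jH_j$ is a finitely generated graded module over the noetherian Rees algebra $\bigoplus_jI^jt^j$. It is killed by the ideal of $\cO_T$ generated by the image of the ideal of $Z$. The zero set of this ideal is $T\cap Z$, so it contains a power of $I$.

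Choose $c$ such that $I^c$ kills the module and the module is generated in degrees at most $c$. For $j\ge c$ we have $H_{j+c}=(I^ct^c)H_j$. Its image in $H_j$ is $I^cH_j=0$.
\qed

In the situation of Lemma \ref{lmAR}, take $j\ge c$ and put $J=I^{2j}$. By Lemma \ref{lmfac}, the endomorphism of $\kappa(J)$ factors through $\Phi_*$ of the composition
$$\kappa(I^{4j})\to\kappa(I^{3j})\to\kappa(I^{2j}).$$
Both maps are null-homotopic on $Z_A$. Thus Lemma \ref{lmnu} gives an isomorphism
\begin{equation}
\nu:\tau(C(T,J))\to0 .
\label{eqnu}
\end{equation}

Now let $I$ be the ideal of the reduced finite scheme $S_T=T\cap\Sigma_k$. The complex $C(T_J)$ belongs to $\cD(P_k)$. By (\ref{eqpush}), we have $\tau(C(T_J))=\tau(W(\cO_T/J))$. The map $W(\cO_T/J)\to W(\cO_{S_T})$ is an isogeny, since $F$ is nilpotent on its kernel and $q=VF$. Combining these facts with (C3) and (\ref{eqnu}), we obtain, for each large $j$, an isomorphism
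\begin{equation}
\mu_T:\tau(C(T))\longrightarrow\tau(W(\cO_{S_T})).
\label{eqmu}
\end{equation}

\begin{df}\label{dflambda}
Let $X$ be a closed subvariety of a projective space $P_k$, with the standard covering, and put $S=S_X$. For a large integer $j$, we define {\rm (\ref{eqtrace})} to be the composition
$$\lambda_X:\tau(R\Gamma(X,W\cO_X))=\tau(C(X))\overset{\mu_X}\longrightarrow\tau(W(\cO_S)).$$
\end{df}

We will not need to know how $\lambda_X$ depends on the embedding or on $j$.

\section{Birational permutations}

We show that $\lambda_X$ commutes with birational maps in \S4.1, and deduce the parity theorem in \S4.2.

In this section, $X$ is a smooth closed subvariety of a projective space $P_k$, and $S\subset X$ is the reduced scheme of points of degree at most $2$. Further, $f$ is a birational self-map of $X$ over $k$ that is a local isomorphism at every point of $S$. Then $f$ is an open immersion on a neighborhood of $S$, and it induces an automorphism $f_S$ of $S$.

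\subsection{Birational invariance of the trace formula}

Following \cite{CR}, we use the following substitute for a resolution. We call a morphism $Y\to\Gamma$ of projective varieties a {\it quasi-resolution} if it is surjective, generically finite and generically purely inseparable, and if $Y$ is the quotient of a smooth projective variety by a finite group. We need two known results.

\medskip
(Q1) (de Jong \cite[Corollary 5.15]{dJ}; see also \cite[\S4.3]{CR}.) Every projective variety over $k$ has a quasi-resolution.

(Q2) (Chatzistamatiou and R\"ulling \cite[Theorem 4.3.3]{CR}.) Let $\pi:Y\to X$ be a quasi-resolution of a smooth variety. Then the cohomology sheaves of the cone of $W\cO_X\to R\pi_*W\cO_Y$ are killed by a power of $2$.
\medskip

Let $\Gamma\subset X\times X$ be the closure of the graph of $f$, and take a quasi-resolution $Y\to\Gamma$. Let $p_1,p_2:P\times P\to P$ be the projections. The induced maps $\pi_1,\pi_2:Y\to X$ are quasi-resolutions. By (Q2), the maps $\pi_i^*:R\Gamma(X,W\cO_X)\to R\Gamma(Y,W\cO_Y)$ are isogenies. We define an automorphism of $R\Gamma(X,W\cO_X)$ in $\cD_\Q$ by
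$$f^*=(\pi_1^*)^{-1}\circ\pi_2^* .$$
Its action on $H^*(X,W\cO_X)\otimes\Q$ does not depend on $Y$, since two quasi-resolutions are dominated by a third.

\begin{thm}\label{thmbir}
For every sufficiently large $j$, the diagram
$$\begin{CD}
\tau(R\Gamma(X,W\cO_X))@>{\lambda_X}>>\tau(W(\cO_S))\\
@V{f^*}VV@VV{f_S^*}V\\
\tau(R\Gamma(X,W\cO_X))@>{\lambda_X}>>\tau(W(\cO_S))
\end{CD}$$
is commutative.
\end{thm}

\pf
Choose an affine open $X_1\supset S$ on which $f$ is an open immersion, and put $X_2=f(X_1)$. The open sets $U_i=P_k\setminus(X\setminus X_i)$ are admissible. The graph $\Gamma^\circ$ of the isomorphism $X_1\to X_2$ satisfies
$$\Gamma^\circ=\Gamma\cap p_1^{-1}(U_1)=\Gamma\cap p_2^{-1}(U_2).$$
Let $Y^\circ\subset Y$ be its inverse image, and let $S'=S_{\Gamma^\circ}$ be the graph of $f_S$. Let $s_i:S'\to S$ be the isomorphisms induced by $p_i$.

We give $\Gamma$ the two coverings pulled back from the standard covering of $X$. We give $Y$ their inverse images together with a third covering by affine opens. We give $\Gamma^\circ$ and $Y^\circ$ the induced coverings. Since $X_1$ is affine, all the required intersections are affine. We obtain morphisms of complexes on $P\times P$
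\begin{equation}
C(Y)\longrightarrow C(Y^\circ)\longleftarrow C(\Gamma^\circ).
\label{eqzig}
\end{equation}

The three complexes belong to $\cD(p_i^{-1}U_i)$ for $i=1,2$. In both categories, the first arrow is a $V$-equivalence by (C1).

The second arrow is an isogeny. To see this, filter its cone by the \v Cech degrees of the first two coverings. The graded pieces are direct images, from affine schemes, of the complexes
$$\Cone\bigl(W(\cO(T))\to R\Gamma(Y\times_\Gamma T,W\cO_Y)\bigr)$$
for affine opens $T\subset\Gamma^\circ\simeq X_1$. Their cohomology is killed by a power of $2$, by (Q2). The same argument shows that $\pi_i^*:C(X)\to p_{i*}C(Y)$ is an isogeny.

We have $\Gamma^\circ\cap p_i^{-1}(\Sigma_P)=S'$ for $i=1,2$. Take $j$ at least as large as the constants of Lemma \ref{lmAR} for $(X,\Sigma_P)$ and for $(\Gamma^\circ,p_i^{-1}(\Sigma_P))$, $i=1,2$. From (\ref{eqzig}) and $\mu_{\Gamma^\circ}$ we obtain an isomorphism
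$$\lambda_Y:\tau(R\Gamma(Y,W\cO_Y))=\tau(C(Y))\simeq\tau(C(Y^\circ))\simeq\tau(C(\Gamma^\circ))\simeq\tau(W(\cO_{S'})).$$
It may be computed over $p_1^{-1}(U_1)$ or over $p_2^{-1}(U_2)$. The results agree, because every step is compatible with shrinking to $U_1\times U_2$.

We claim that
\begin{equation}
\lambda_Y\circ\pi_i^*=s_i^*\circ\lambda_X\qquad(i=1,2).
\label{eqclaim}
\end{equation}
Compute $\lambda_Y$ over $p_i^{-1}(U_i)$. By (\ref{eqpush}) and Proposition \ref{prisog}, we may apply $p_{i*}$ to (\ref{eqzig}) without changing the induced isomorphisms. We then have a commutative square in $\cD(U_i)$
$$\begin{CD}
C(X)@>{\alpha}>>p_{i*}C(\Gamma^\circ)\\
@V{\pi_i^*}VV@VVV\\
p_{i*}C(Y)@>>>p_{i*}C(Y^\circ).
\end{CD}$$
The vertical arrows are isogenies. The horizontal arrows are $V$-equivalences; for $\alpha$, this holds because $\Gamma^\circ\to X_i$ is an isomorphism. By Lemma \ref{lmsquare}, the claim is reduced to the equality $\mu_{\Gamma^\circ}\circ\alpha=s_i^*\circ\mu_X$.

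Let $I$ and $I'$ be the ideals of $S$ in $X$ and of $S'$ in $\Gamma^\circ$. They correspond under $\Gamma^\circ\simeq X_i$. Hence $\alpha$ is a morphism of the exact sequences (C3) for $I^{2j}$ and $I'^{2j}$. On the quotients, it induces an isomorphism $W(\cO_X/I^{2j})\to W(\cO_{\Gamma^\circ}/I'^{2j})$ lifting $s_i^*$. On the subcomplexes, it induces isomorphisms $\kappa(I^r)\to Rp_{i*}\kappa(I'^r)$ over $U_i$ for all $r$, compatible with the factorizations of Lemma \ref{lmfac}. By Lemma \ref{lmnu}.2, the trivializations (\ref{eqnu}) for $X$ and for $\Gamma^\circ$ correspond. This proves (\ref{eqclaim}).

Since $s_2=f_S\circ s_1$, the equalities (\ref{eqclaim}) give
$$\lambda_X\circ(\pi_1^*)^{-1}\pi_2^*=(s_1^*)^{-1}s_2^*\circ\lambda_X=f_S^*\circ\lambda_X .$$
\qed

\subsection{The parity theorem}

\begin{thm}\label{thmmain}
Let $k$ be a finite field of characteristic $2$ with at least $4$ elements, and let $k_2$ be its quadratic extension. Let $X$ be a smooth projective variety over $k$. Let $f$ be a birational self-map of $X$ over $k$ that is a local isomorphism at every point of $X(k_2)$.

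If the eigenvalues of $f^*$ on $H^*(X,W\cO_X)\otimes\Q$ are roots of unity of odd order, then $f$ induces an even permutation of $X(k_2)$.
\end{thm}

\pf
Choose an odd integer $r$ such that $g=(f^*)^r$ is unipotent on $H^*(X,W\cO_X)\otimes\Q$. We show that $g$ acts trivially on $\tau(R\Gamma(X,W\cO_X))$.

The automorphism $g$ respects the filtration by truncations. By Proposition \ref{prisog} and additivity, it suffices to treat each $H=H^i(X,W\cO_X)$. The torsion subgroup of $H$ is killed by a power of $2$ \cite[II.2.13]{Il}. Hence, for large $e$, the map $2^e(g-1)$ is represented by a nilpotent endomorphism $u$ of $H$ commuting with $F$ and $V$. The kernels of the powers of $u$ form a finite filtration of $H$ by objects of $\cD$. On its graded pieces, $g$ is the identity in $\cD_\Q$. Thus $g$ acts trivially on $\tau(H)$.

By Theorem \ref{thmbir}, $f_S^r$ acts trivially on $\tau(W(\cO_S))$. On $W(\cO_S)$ we have $V=qF^{-1}\equiv0\bmod 4$. Hence there is a decomposition
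$$\kappa(W(\cO_S))=(W(\cO_S)/4,F)\oplus(W(\cO_S)/4,0)[1],$$
functorial in $S$. Every automorphism acts trivially on the trace of the second summand, by \S1.1. So $f_S^r$ acts trivially on the trace of the first. By Proposition \ref{prsign}, it is an even permutation of $S(k_2)=X(k_2)$. Since $r$ is odd, $f_S$ is even.
\qed

\begin{cor}\label{corPn}
Let $q\ge4$ be a power of $2$ and let $X$ be a smooth, projective and geometrically connected variety over ${\mathbb F}_q$. Assume that $H^i(X,W\cO_X)\otimes\Q=0$ for $i>0$. Then every birational self-map of $X$ over ${\mathbb F}_q$ that is a local isomorphism at all points of $X({\mathbb F}_{q^2})$ permutes these points evenly.

This applies to ${\mathbf P}^n$ for every $n$, and more generally to every $X$ that is geometrically rationally chain connected.
\end{cor}

\pf
The map $f^*$ is the identity on $H^0(X,W\cO_X)=W$, so Theorem \ref{thmmain} applies. For rationally chain connected varieties, the vanishing is a theorem of Esnault \cite{Es}.
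\qed

\begin{rmk}\label{rmkell}
{\rm
Let $E$ be an ordinary elliptic curve over $k$, and let $a$ be the trace of its Frobenius. The integer $a$ is odd, and $E$ has exactly one point of order $2$.

1. The assumption on the eigenvalues in Theorem \ref{thmmain} cannot be dropped. The number $|E(k_2)|=(q+1)^2-a^2$ is divisible by $8$, and the automorphism $-1$ has two fixed points. Hence it is an odd permutation of $E(k_2)$.

2. Theorem \ref{thmmain} is false with $X(k)$ in place of $X(k_2)$. Replacing $E$ by its quadratic twist if necessary, assume $a\equiv3\bmod4$. The translation by the point of order $2$ acts trivially on $H^*(E,W\cO_E)$. On $E(k)$, it is a product of $(q+1-a)/2$ transpositions, and this number is odd. Thus the sign on $X(k)$ is not determined by the action on Witt vector cohomology, and the remaining cases of the parity problem require a finer invariant.
}
\end{rmk}

\begin{thebibliography}{99}

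\bibitem{ALNZ} S.~Asgarli, K.-W.~Lai, M.~Nakahara and S.~Zimmermann, {\it Bijective Cremona transformations of the plane}, Selecta Math. 28 (2022).

\bibitem{Ba} C.~Barwick, {\it On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math. 151 (2015).

\bibitem{BBE} P.~Berthelot, S.~Bloch and H.~Esnault, {\it On Witt vector cohomology for singular varieties}, Compos. Math. 143 (2007).

\bibitem{BK} M.~Boyle and W.~Krieger, {\it Periodic points and automorphisms of the shift}, Trans. Amer. Math. Soc. 302 (1987).

\bibitem{CLMPZ} J.~Campbell, J.~Lind, C.~Malkiewich, K.~Ponto and I.~Zakharevich, {\it $K$-theory of endomorphisms, the TR-trace, and zeta functions}, arXiv:2005.04334.

\bibitem{CWZ} J.~Campbell, J.~Wolfson and I.~Zakharevich, {\it Derived $\ell$-adic zeta functions}, Adv. Math. 354 (2019).

\bibitem{Ca} S.~Cantat, {\it Birational permutations}, C. R. Math. Acad. Sci. Paris 347 (2009).

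\bibitem{CR} A.~Chatzistamatiou and K.~R\"ulling, {\it Hodge--Witt cohomology and Witt-rational singularities}, Doc. Math. 17 (2012).

\bibitem{Co} V.~Costeanu, {\it On the 2-typical de Rham--Witt complex}, Doc. Math. 13 (2008).

\bibitem{dJ} A.~J.~de Jong, {\it Families of curves and alterations}, Ann. Inst. Fourier 47 (1997).

\bibitem{Es} H.~Esnault, {\it Varieties over a finite field with trivial Chow group of 0-cycles have a rational point}, Invent. Math. 151 (2003).

\bibitem{Fu} W.~Fulton, {\it A fixed point formula for varieties over finite fields}, Math. Scand. 42 (1978).

\bibitem{GLU} A.~Genevois, A.~Lonjou and C.~Urech, {\it Cremona groups over finite fields, Neretin groups, and non-positively curved cube complexes}, Int. Math. Res. Not. (2024).

\bibitem{He} L.~Hesselholt, {\it The big de Rham--Witt complex}, Acta Math. 214 (2015).

\bibitem{HM} L.~Hesselholt and I.~Madsen, {\it On the $K$-theory of local fields}, Ann. of Math. 158 (2003).

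\bibitem{HSS} M.~Hoyois, S.~Scherotzke and N.~Sibilla, {\it Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. 309 (2017).

\bibitem{Il} L.~Illusie, {\it Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem{KRW} K.~H.~Kim, F.~W.~Roush and J.~B.~Wagoner, {\it Automorphisms of the dimension group and gyration numbers}, J. Amer. Math. Soc. 5 (1992).

\bibitem{KMN} A.~Krause, J.~McCandless and T.~Nikolaus, {\it Polygonic spectra and TR with coefficients}, arXiv:2302.07686.

\bibitem{LM} A.~Lindenstrauss and R.~McCarthy, {\it On the Taylor tower of relative $K$-theory}, Geom. Topol. 16 (2012).

\bibitem{Ma} S.~Maubach, {\it Polynomial automorphisms over finite fields}, Serdica Math. J. 27 (2001).

\bibitem{Qu} D.~Quillen, {\it Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\end{thebibliography}

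\end{document}
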